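# Myopic information maximization is optimal outside a set of codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kujala (2016) proved that Bayesian adaptive estimation by myopic maximization of information gain, or of gain per unit cost, is asymptotically D-optimal for almost every true parameter value. We determine the size of the exceptional set. In a smooth $n$-dimensional model it has zero $(n-2)$-dimensional Hausdorff measure, and for $n\le2$ it is empty. The bound is sharp: for every $n\ge3$ there is a regular, identifiable model in which the exact greedy rule is inconsistent on a set of dimension $n-2$. We also prove that the posterior entropy has its asymptotic expansion along all trials, rather than most trials, and that the expected information gain of the myopic rule is within an additive $o(1)$ of the best achievable by any strategy and stopping rule. This answers a question of Kujala. The results allow unbounded scores.

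## 1. Introduction

An unknown parameter $\Theta$, with prior $\pi$ on a space $\mathsf T$, is to be estimated from a sequence of observations. Before each observation the experimenter selects a *placement* $x\in\mathsf X$, and the outcome then has density $p_x^\theta(y)$. Following Lindley [10] and MacKay [11], a common rule selects the placement with the largest expected information gain. When observations have random costs, Kujala [6] proposed dividing this gain by the expected cost. Neither rule plans beyond the next observation.

The asymptotic study of the greedy rule was begun by Paninski [13]. The strongest results known to us are those of Kujala [7, Theorems 4.1–4.4], which may be summarized as follows. Here $\Gamma_t$ is the total cost of $t$ observations, $B_t$ is the observed information at $\theta_0$ divided by $\Gamma_t$, and $B^*$ is the D-optimal information matrix per unit cost.

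**Theorem 1.1 (Kujala).** *Under the conditions of [7], which include bounded log-likelihood derivatives, the myopic rule satisfies $B_t\to B^*$ almost surely for almost every true value $\theta_0$. If the prior entropy is finite, the posterior entropy $H_t$ satisfies*
$$H_t+\tfrac n2\log\Gamma_t\to H^*(\theta_0):=\tfrac n2\log(2\pi e)-\tfrac12\log\det B^*(\theta_0)$$
*along a set of trials of density one.*

This gives no guarantee at any specified $\theta_0$. It also does not show that the rule is optimal for entropy, its own utility, a question left open in [7, Section 6]. Guarantees at a fixed parameter are available for other rules, which insert a point estimate into the Fisher information; see Freise, Gaffke and Schwabe [4] and Li and Zhao [9]. For Bayesian linear regression, Mussmann [12] bounds the ratio of myopic to optimal quadratic risk.

One would like the myopic rule to be optimal at every parameter value, on every trial, and for its own utility. We prove the last two statements and determine how far the first is true.

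- The set where D-optimality fails has zero $(n-2)$-dimensional Hausdorff measure and is empty for $n\le2$ (Theorem 4.2). This needs only that total information grows logarithmically. Without that assumption we recover the D-optimality part of Theorem 1.1 under weaker smoothness conditions.
- For every $n\ge3$ the exceptional set can have dimension $n-2$ (Theorem 5.1). Sparse forced exploration removes it (Corollary 4.1).
- In globally regular models, the entropy expansion holds along the full sequence, and no consistent strategy improves on it (Theorem 4.3). The expected gain is within $o(1)$ of the optimum over all strategies (Theorem 4.4).

Sections 2 and 3 collect global and local estimates that hold for arbitrary strategies. Section 4 proves the optimality results, Section 5 gives examples, and Section 6 discusses what remains open. From [7] we take the idea of separating a neighborhood of $\theta_0$ from secondary posterior modes by the chain rule, and the use of logarithmic information growth. Our proofs do not rely on the results of [7].

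### 1.1. Preliminaries

Let $\mathcal F_t$ be generated by the first $t$ outcomes and any auxiliary randomness independent of $\Theta$. A strategy chooses an $\mathcal F_t$-measurable placement $X_{t+1}$, and we call this choice *trial $t$*. We write $\mathsf P$ for the joint law and $\mathsf P_\theta$ for the law given $\Theta=\theta$. The posterior is $\pi_t$, with covariance $\operatorname{Cov}_t$. For $t$ a power of two, *block $t$* consists of the trials in $[t,2t)$. The constants $c,C>0$ may change from line to line.

Put $h^2(p,q)=\int(\sqrt p-\sqrt q)^2$. This is convex in each argument and is at most $\mathrm{KL}(p\|q)$. When $\Theta\sim\mu$, the information in one observation at $x$ is
$$I_\mu(x)=\min_r\int\mathrm{KL}(p_x^\theta\|r)\,\mu(d\theta),\tag{1.1}$$
with the minimum attained at $r=\int p_x^\theta\,\mu(d\theta)$. We write $I_t=I_{\pi_t}$, and $I_\mu(x\mid V)$ for the information under $\mu(\cdot\mid V)$. If $J$ is the index of the cell containing $\Theta$ in a finite partition $(V_k)$, then
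$$I_\mu(x)=I(J;Y)+\sum_k\mu(V_k)I_\mu(x\mid V_k).\tag{1.2}$$
The total information is $\mathcal G(t)=I(\Theta;\mathcal F_t)=\sum_{s<t}\mathsf E I_s(X_{s+1})$.

Each observation has a cost in $[0,\kappa_+]$, which we regard as part of the outcome. Its mean satisfies $\kappa_x(\theta)\ge\kappa_->0$ for all $x,\theta$. Unit cost, $\Gamma_t=t$, is a special case.

## 2. Consistency

The following conditions are assumed throughout.

- **C1.** $(\mathsf T,d)$ is a compact metric space.
- **C2.** $\sup_x\mathrm{KL}(p_x^\theta\|p_x^{\theta'})\to0$ as $d(\theta,\theta')\to0$.
- **C3.** If $\theta\ne\theta'$, then $p_x^\theta\ne p_x^{\theta'}$ for some $x$.

The *divergence diameter* of $V\subset\mathsf T$ is the supremum of $\mathrm{KL}(p_x^\theta\|p_x^{\theta'})$ over all $x$ and all $\theta,\theta'\in V$. By (1.1), it bounds $I_\mu(x\mid V)$. The posterior is *consistent at $\theta_0$* on a sample path if $\pi_t(V)\to1$ for every neighborhood $V$ of $\theta_0$.

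**Lemma 2.1.**

1. *For every $\rho>0$ there is $c_\rho>0$ such that $\sup_xI_\mu(x)\ge c_\rho(\mu\otimes\mu)\{d\ge\rho\}$ for all $\mu$.*
2. *If $\mathsf T$ is partitioned into $m$ sets of divergence diameter at most $\varepsilon$, then $I(\Theta;\mathcal F_\tau)\le\log m+\varepsilon\mathsf E\tau$ for every prior, strategy and stopping time. In particular, $\mathcal G(t)=o(t)$.*

*Proof.* By (1.1) and the triangle inequality for $h$,
$$I_\mu(x)\ge\tfrac14\iint h^2(p_x^\theta,p_x^{\theta'})\,\mu(d\theta)\mu(d\theta').\tag{2.1}$$
By C1–C3, there are finitely many placements whose squared Hellinger distances have a sum bounded away from zero on the compact set $\{d\ge\rho\}$. Averaging (2.1) over them proves part 1. For part 2, the cell index carries information at most $\log m$, and given the index each observation adds at most $\varepsilon$. ∎

**Lemma 2.2.** *Let $J\in\{0,\dots,m\}$ have probabilities $a_k$, and let $Y$ have density $q_k$ given $J=k$. Then*
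$$I(J;Y)\le C_m\sum_{k\ge1}a_k\log(e/a_k)\,h^2(q_k,q_0).$$

*Proof.* Put $q=\sum a_kq_k$. The inequality $z\log z-z+1\le C\log(eb)(\sqrt z-1)^2$ holds for $0\le z\le b$ and $b\ge1$. Since $q_k\le q/a_k$, it gives $\mathrm{KL}(q_k\|q)\le C\log(e/a_k)h^2(q_k,q)$. Moreover,
$$h^2(q_k,q)\le2h^2(q_k,q_0)+2\sum_ja_jh^2(q_j,q_0).$$
Sum with weights $a_k$, using $\sum_k a_k\log(e/a_k)\le1+\log(m+1)$. ∎

Given $\theta_0$, let $L_t(\theta)$ be the likelihood ratio of $\theta$ to $\theta_0$, and put $Z_t(V)=\int_VL_t\,d\pi$. Under $\mathsf P_{\theta_0}$ this is a nonnegative supermartingale. Let $h_t(V)$ be the Hellinger distance between $p_{X_{t+1}}^{\theta_0}$ and the predictive density of the next outcome given $\Theta\in V$. Set $h_t(V)=0$ if $Z_t(V)=0$. The next lemma is the square-root martingale argument of Walker [15].

**Lemma 2.3.** *$\mathsf P_{\theta_0}$-almost surely, $\sup_tZ_t(V)\exp\sum_{s<t}h_s(V)^2<\infty$.*

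*Proof.* The conditional expectation of $(Z_{t+1}(V)/Z_t(V))^{1/2}$ is $1-h_t(V)^2/2\le e^{-h_t(V)^2/2}$. The square root of the stated process is therefore a nonnegative supermartingale. ∎

## 3. Asymptotic normality

Fix an open set $U_0\subset\mathsf T$, identified by a homeomorphism with an open subset of $\mathbb R^n$. We call $\theta_0\in U_0$ *regular* if the following hold on some ball around it.

- **N1.** The prior has a Lebesgue density $p$, continuous and positive at $\theta_0$.
- **N2.** For each $x$ the densities have a common support, and $\ell(\theta)=\log p_x^\theta(y)$ is twice continuously differentiable, with
$$|\nabla\ell|,\ |\nabla^2\ell|\le M_x(y),\qquad|\nabla^2\ell(\theta)-\nabla^2\ell(\theta_0)|\le\omega(|\theta-\theta_0|)M_x(y).$$
Here $\omega$ is nondecreasing, $\omega(0+)=0$, and $\sup_x\mathsf E_{\theta_0}e^{aM_x}<\infty$ for some $a>0$.
- **N3.** Some convex combination of the Fisher information matrices $F_x=F_x(\theta_0)$ is positive definite.

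The conditions of [7] imply these with constant $M_x$. Condition N2 justifies differentiating under the integral, so $\mathsf E_{\theta_0}\nabla\ell(\theta_0)=0$ and $\mathsf E_{\theta_0}\nabla^2\ell(\theta_0)=-F_x$. By N3 there is $\lambda_0>0$ such that
$$\sup_x\operatorname{tr}(\Sigma F_x)\ge\lambda_0\operatorname{tr}\Sigma\qquad(\Sigma\succeq0).\tag{3.1}$$

In this section $\theta_0$ is regular, the strategy is arbitrary, and almost sure statements refer to $\mathsf P_{\theta_0}$. For small $\delta$ put
$$U=B(\theta_0,\delta),\quad U'=B(\theta_0,\delta/2),\quad\Sigma_t=\operatorname{Cov}_t(\Theta\mid U),$$
$$\Lambda_t=\log L_t,\qquad S_t=\nabla\Lambda_t(\theta_0),\qquad G_t=\sum_{s\le t}F_{X_s}.$$
We take $\delta$ small enough that $\sup_Up\le2\inf_Up$. Trial $t$ is *near* if $\pi_t(U')\ge1/2$. We write $\eta=C(\delta+\omega(\delta))$, with $C$ large enough for the next two lemmas, so that $\eta\to0$ as $\delta\to0$.

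**Lemma 3.1.** *For every probability $\mu$ on $U$, with covariance $\Sigma$, and every $x$,*
$$\left|I_\mu(x)-\tfrac12\operatorname{tr}(\Sigma F_x)\right|\le\eta\operatorname{tr}\Sigma.$$

*Proof.* Let $m$ be the mean of $\mu$, let $q=\int p_x^\theta\,d\mu$, and put $u=\ell(\theta)-\ell(m)$. Then
$$I_\mu(x)=\int\mathrm{KL}(p_x^\theta\|p_x^m)\,d\mu-\mathrm{KL}(q\|p_x^m).$$
By Taylor's theorem and N2,
$$\mathrm{KL}(p_x^\theta\|p_x^m)=\mathsf E_m(ue^u-e^u+1)=\tfrac12(\theta-m)^TF_x(m)(\theta-m)+O(|\theta-m|^3),$$
and $F_x(m)=F_x+O(\delta)$. In $q/p_x^m-1=\int(e^u-1)\,d\mu$ the term linear in $\theta-m$ integrates to zero. What remains is $O((1+M_x^2)e^{2\delta M_x}\operatorname{tr}\Sigma)$. Hence $\mathrm{KL}(q\|p_x^m)\le\chi^2(q\|p_x^m)=O((\operatorname{tr}\Sigma)^2)$. All bounds are uniform in $x$. ∎

**Lemma 3.2.** *Almost surely, $|S_t|^2=O(t\log\log t)$, $\nabla^2\Lambda_t(\theta_0)=-G_t+o(t)$, and $\Gamma_t=\sum_{s\le t}\kappa_{X_s}(\theta_0)+o(t)$. For all large $t$,*
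$$\sup_U|\nabla^2\Lambda_t+G_t|\le\eta t,\qquad Z_t(U)\ge t^{-n/2-o(1)}.$$

*Proof.* Apply Theorem A.1 to the scores and to the centered Hessians, costs and envelopes. This gives everything except the last bound. For that bound, note that $\Lambda_t\ge-|S_t|t^{-1/2}-C$ on $B(\theta_0,t^{-1/2})$. ∎

The following inequalities hold even when $G_t$ is degenerate.

**Lemma 3.3.** *Almost surely, for all large $t$,*
$$\operatorname{tr}(\Sigma_tG_t)\le2n+4\eta t\operatorname{tr}\Sigma_t.\tag{3.2}$$
*If in addition $t$ is near, then for every unit vector $v$,*
$$v^T\Sigma_tv\ge\frac1{32(v^TG_tv+2\eta t)}.\tag{3.3}$$

*Proof.* Let $f\propto L_t$ be a probability density on $U$, with mean $m$ and covariance $\tilde\Sigma$. It is within a factor of two of the conditional posterior density, so $\frac12\tilde\Sigma\preceq\Sigma_t\preceq2\tilde\Sigma$.

The field $(\theta-m)f$ points outward on $\partial U$. The divergence theorem therefore gives $n+\mathsf E_f[(\theta-m)\cdot\nabla\Lambda_t]\ge0$. Expanding $\nabla\Lambda_t$ about $m$ gives $\operatorname{tr}(\tilde\Sigma G_t)\le n+\eta t\operatorname{tr}\tilde\Sigma$, and (3.2) follows.

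Take a smooth $\phi$ with $0\le\phi\le1$, compactly supported in $U$ and equal to one on $U'$. If $t$ is near, then $\mathsf E_f\phi\ge1/4$. Integration by parts gives
$$\mathsf E_f\phi=-\mathsf E_f\big[v\cdot(\theta-m)\,(\partial_v\phi+\phi\,\partial_v\Lambda_t)\big],$$
$$\mathsf E_f(\partial_v\phi+\phi\,\partial_v\Lambda_t)^2=\mathsf E_f\big[(\partial_v\phi)^2-\phi^2\partial_v^2\Lambda_t\big]\le v^TG_tv+2\eta t.$$
The Cauchy–Schwarz inequality now yields (3.3). ∎

**Lemma 3.4.** *Almost surely, as $t\to\infty$ through times with $G_t\succeq2\eta t\,\mathrm{Id}$, the measures $\pi_t(\cdot\mid U)$ concentrate at $\theta_0$, and*
$$Z_t(U)=t^{-n/2+o(1)},\quad t\Sigma_t-(G_t/t)^{-1}\to0,\quad H_t(\Theta\mid U)-\tfrac12\log\det(2\pi eG_t^{-1})\to0.$$

*Proof.* At these times $\nabla^2\Lambda_t\preceq-\eta t\,\mathrm{Id}$ on $U$. Thus $Z_t(U)\le Ct^{-n/2}\exp(|S_t|^2/(2\eta t))$, and the maximizer $\hat\theta_t$ of $\Lambda_t$ on $U$ tends to $\theta_0$. By Lemma 3.2, applied with arbitrarily small radii,
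$$\Lambda_t(\hat\theta_t+z/\sqrt t)-\Lambda_t(\hat\theta_t)=-\tfrac12z^T(G_t/t)z+o(1)$$
locally uniformly in $z$. The left side is also at most $-\eta|z|^2/2$ throughout its domain. By N1 and dominated convergence, the normalizing constant, moments and entropy of the rescaled posterior differ by $o(1)$ from those of the corresponding Gaussian. ∎

## 4. Asymptotic optimality

Put $\kappa_t(x)=\int\kappa_x\,d\pi_t$ and
$$R_t=\frac{I_t(X_{t+1})/\kappa_t(X_{t+1})}{\sup_xI_t(x)/\kappa_t(x)},$$
with $0/0=1$. A strategy is *myopic* if it satisfies the following condition.

- **O.** Under every $\mathsf P_\theta$, almost surely $R_t\to1$ along a set of trials of density one.

This is condition O4′ of [7]; we do not need the additional condition C4 imposed there. With $\gamma=\kappa_-/(2\kappa_+)$, we have
$$R_t\ge\tfrac12\quad\Longrightarrow\quad I_t(X_{t+1})\ge\gamma\sup_xI_t(x).\tag{4.1}$$

For regular $\theta_0$, let $\mathcal I$ be the closed convex hull of $\{F_x/\kappa_x(\theta_0):x\in\mathsf X\}$. The determinant has a unique maximizer $B^*=B^*(\theta_0)$ on $\mathcal I$, by N3 and strict log-concavity. Put $B_t=-\nabla^2\Lambda_t(\theta_0)/\Gamma_t$. By Lemma 3.2, under any strategy the distance from $B_t$ to $\mathcal I$ tends to zero. Hence $\limsup\det B_t\le\det B^*$ almost surely.

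### 4.1. Secondary modes

**Lemma 4.1.** *Let $\theta_0$ be regular, $\eta\le\lambda_0/4$, and $\varepsilon>0$. The following holds $\mathsf P_{\theta_0}$-almost surely. Every sufficiently late near trial $s$ with $R_s\ge1/2$ satisfies*
$$I_s(X_{s+1})\ge c\max\{\pi_s(U^c),1/s\},\tag{4.2}$$
*where $c$ does not depend on $\varepsilon$. All but $O(\log^3t)$ such trials in block $t$ satisfy*
$$I_s(X_{s+1})\le(1+\varepsilon)I_s(X_{s+1}\mid U).\tag{4.3}$$

*Proof.* The sets $U'$ and $U^c$ are at positive distance, so (4.1) and Lemma 2.1 give the first bound in (4.2). By (1.2), Lemma 3.1 and (3.1),
$$I_s(X_{s+1})\ge\tfrac\gamma2(\lambda_0/2-\eta)\operatorname{tr}\Sigma_s.\tag{4.4}$$
Together with (3.3), this gives the second bound.

Put $V_0=U$, and partition $U^c$ into sets $V_1,\dots,V_m$ of divergence diameter at most $\varepsilon_1$. If $s$ is in block $t$ and $\pi_s(V_k)\ge t^{-3}$, then $Z_s(V_k)\ge t^{-3}Z_s(U)\ge t^{-n/2-4}$ for large $t$. Applying Lemma 2.3 at the last such $s$ gives
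$$\sum_{t\le s<2t}\mathbf 1\{\pi_s(V_k)\ge t^{-3}\}\,h_s(V_k)^2=O(\log t).$$
Thus, apart from $O(\log^3t)$ trials, every cell of posterior mass at least $t^{-3}$ has $h_s(V_k)\le1/\log t$. On near trials these cells include $V_0$. Lemma 2.2 and (1.2) then give
$$I_s(X_{s+1})\le I_s(X_{s+1}\mid U)+\Big(\varepsilon_1+\frac C{\log t}\Big)\pi_s(U^c)+Ct^{-3}\log t.$$
Use (4.2) and take $\varepsilon_1$ small. ∎

### 4.2. Asymptotic D-optimality

The next theorem holds at every regular point. It shows that the only way to miss optimality is to remain inconsistent for most of the time. The determinant arguments in its proof descend from Wynn [16] and Lai and Wei [8].

**Theorem 4.1.** *Let the strategy be myopic and let $\theta_0$ be regular. For some nonrandom $\delta>0$, exactly one of the following holds, $\mathsf P_{\theta_0}$-almost surely.*

*(a) The posterior is consistent at $\theta_0$, $\pi_t(U^c)\le t^{-1+o(1)}$, and*
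$$B_t\to B^*,\qquad\Gamma_t\Sigma_t\to(B^*)^{-1},\qquad H_t(\Theta\mid U)+\tfrac n2\log\Gamma_t\to H^*(\theta_0).$$

*(b) In every sufficiently late block, fewer than half of the trials are near.*

*Proof.* Put $\lambda=\gamma\lambda_0/8$ and $\bar F=\sup_x|F_x|$. Choose $\alpha>0$ such that
$$(4n+4)n\lambda^{-1}\alpha\log(1+2\bar F/\alpha)\le1/4.$$
Then choose $\delta$ such that $\eta\le\min\{\alpha/384,\gamma\lambda_0/20\}$.

*Step 1: one trial with small covariance.* Suppose that at least half of the trials in a late block $t$ are near. Discard those with $R_s<1/2$ and those that violate (4.3) with $\varepsilon=1$. This removes $o(t)$ trials. On each remaining near trial, (4.3), (4.4) and Lemma 3.1 give
$$\operatorname{tr}(\Sigma_sF_{X_{s+1}})\ge\lambda\operatorname{tr}\Sigma_s.$$

Put $\hat G_s=G_s+\alpha t\,\mathrm{Id}$. If $\operatorname{tr}\Sigma_s>1/(\alpha t)$, then (3.2) gives $\operatorname{tr}(\Sigma_s\hat G_s)\le(2n+2)\alpha t\operatorname{tr}\Sigma_s$. Since $F\preceq\operatorname{tr}(\hat G_s^{-1}F)\hat G_s$ for $F\succeq0$, we obtain
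$$\log\frac{\det\hat G_{s+1}}{\det\hat G_s}\ge\log\big(1+\operatorname{tr}(\hat G_s^{-1}F_{X_{s+1}})\big)\ge\frac\lambda{(4n+4)\alpha t}.$$
The function $\log\det\hat G_s$ is nondecreasing and rises by at most $n\log(1+2\bar F/\alpha)$ over the block. So there are at most $t/4$ such trials, and some remaining trial $s$ has $\operatorname{tr}\Sigma_s\le1/(\alpha t)$.

For this $s$, (3.3) gives $G_s\succeq8\eta t\,\mathrm{Id}$. Also (4.2), (4.3) and Lemma 3.1 give $\pi_s(U^c)\le C/t$. By Lemma 3.4,
$$Z_s(U^c)\le2\pi_s(U^c)Z_s(U)\le t^{-n/2-1+o(1)}.\tag{4.5}$$

*Step 2: passing to the next block.* Fix $\varepsilon>0$. Start at the first $s\ge t$ with $Z_s(U^c)\le t^{-n/2-1+\varepsilon}$. By Ville's inequality, the probability that $Z_\cdot(U^c)$ later exceeds $t^{-n/2-1+2\varepsilon}$ is at most $t^{-\varepsilon}$. This is summable over dyadic $t$.

Apply the Borel–Cantelli lemma for every rational $\varepsilon$. With (4.5) and Lemma 3.2, it shows that $\pi_u(U^c)\le t^{-1+o(1)}$ for all $u$ in block $2t$. For these $u$ we also have $G_u\succeq G_s\succeq2\eta u\,\mathrm{Id}$, so Lemma 3.4 shows that all of them are near.

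By induction, either (b) holds, or $G_t\succeq2\eta t\,\mathrm{Id}$ for all large $t$ and $\pi_t(U^c)\le t^{-1+o(1)}$. In the second case Lemma 3.4 gives consistency.

*Step 3: the limit.* In the second case, $\kappa_t(x)\to\kappa_x:=\kappa_x(\theta_0)$ uniformly in $x$, by C2 and boundedness of the costs. Fix $\varepsilon>0$ and apply Lemmas 3.1, 3.4 and 4.1 with a sufficiently small radius. All late trials are near for that radius too. Using O and (1.2), we find that on a set of trials of density one,
$$\frac{\operatorname{tr}(G_t^{-1}F_{X_{t+1}})}{\kappa_{X_{t+1}}}\ge(1-\varepsilon)\sup_x\frac{\operatorname{tr}(G_t^{-1}F_x)}{\kappa_x}\ge(1-\varepsilon)\operatorname{tr}(G_t^{-1}B^*)\ge(1-\varepsilon)\,n\Big(\frac{\det B^*}{\det G_t}\Big)^{1/n}.$$
The last step is the arithmetic–geometric mean inequality. Since $\operatorname{tr}(G_t^{-1}F_x)=O(1/t)$, the late trials in this set satisfy
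$$(\det G_{t+1})^{1/n}-(\det G_t)^{1/n}\ge(1-2\varepsilon)\kappa_{X_{t+1}}(\det B^*)^{1/n}.$$
On all other trials the increment is nonnegative. Summing and letting $\varepsilon\to0$ gives $\liminf\det(G_t/\Gamma_t)\ge\det B^*$. Every limit point of $G_t/\Gamma_t$ lies in $\mathcal I$, so $G_t/\Gamma_t\to B^*$. Lemmas 3.2 and 3.4 complete the proof of (a). ∎

### 4.3. The exceptional set

Let $E\subset U_0$ be the set of regular points at which alternative (b) has positive probability. Hausdorff measures $\mathcal H^k$ are taken in the coordinates of $U_0$.

**Theorem 4.2.** *For every myopic strategy, $E$ has Lebesgue measure zero. If $\mathcal G(t)=O(\log t)$, then $E$ is empty for $n\le2$, and $\mathcal H^{n-2}(E)=0$ for $n\ge3$.*

*Proof.* Let $t$ run through powers of two, and put $\Delta_t=\mathcal G(2t)-\mathcal G(t)$. Let $b_t^k(\theta)$ be the $\mathsf P_\theta$-probability that at least $t/4$ trials $s$ in block $t$ have both $R_s\ge1/2$ and $\pi_s\{d(\cdot,\theta)\ge1/k\}\ge1/2$. Given $\mathcal F_s$, the parameter has law $\pi_s$. Markov's inequality, Lemma 2.1 and (4.1) therefore give
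$$\int b_t^k\,d\pi\le\frac8t\sum_{t\le s<2t}\mathsf E\big[\mathbf 1\{R_s\ge\tfrac12\}(\pi_s\otimes\pi_s)\{d\ge1/k\}\big]\le\frac{C_k\Delta_t}t.\tag{4.6}$$

We next show that failure at $\theta_0$ forces failure at nearby points. Let $\theta_0\in E$, let $A$ be the event (b), and put $\beta=\mathsf P_{\theta_0}(A)>0$. Let $A_t\in\mathcal F_{2t}$ be the event that at least $t/4$ trials in block $t$ have $R_s\ge1/2$ and are not near. Theorem 4.1 gives $\mathbf 1_{A_t}\to\mathbf 1_A$ almost surely under $\mathsf P_{\theta_0}$.

Fix $Q>0$ and put $r=Q/\sqrt t$. By N2, $\chi^2(p_x^\theta\|p_x^{\theta_0})\le C|\theta-\theta_0|^2$ near $\theta_0$. Thus $\mathsf E_{\theta_0}L_{2t}(\theta)^2\le e^{2CQ^2}$ for $\theta\in B(\theta_0,r)$ and large $t$. Given $\xi>0$, choose $j$ and $A'\in\mathcal F_j$ with $\mathsf P_{\theta_0}(A\triangle A')<\xi$. Uniformly on that ball, the Cauchy–Schwarz inequality gives
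$$\mathsf P_\theta(A_t)\ge\mathsf P_\theta(A')-e^{CQ^2}\mathsf P_{\theta_0}(A'\setminus A_t)^{1/2}\ge\beta-\xi-e^{CQ^2}\sqrt\xi-o(1).$$
As $\xi$ is arbitrary, $\mathsf P_\theta(A_t)\ge\beta/2$ on the ball for all large $t$. The limiting lower bound does not depend on $Q$.

For $k$ large, $b_t^k(\theta)\ge\mathsf P_\theta(A_t)$ on $B(\theta_0,\delta/4)$. By N1 it follows that $E\subset\bigcup_kE_k$, where $E_k$ is the set of $\theta_0$ such that, for every $Q$,
$$\int_{B(\theta_0,r)}b_t^k\,d\pi\ge r^n/k\quad\text{for all large }t.\tag{4.7}$$

Fix $k$ and $Q$, and let $E_{k,T}$ be the subset on which (4.7) holds for all $t\ge T$. For such $t$, take a maximal $2r$-separated subset of $E_{k,T}$, with $N$ points. The balls of radius $2r$ about these points cover $E_{k,T}$, and those of radius $r$ are disjoint. By (4.6),
$$Nr^n\le C_k\Delta_t/t,\qquad\text{that is,}\qquad Nr^{n-2}\le C_k\Delta_t/Q^2.$$

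Since $\Delta_t=o(t)$, the first form shows that $E_k$ is Lebesgue null. If $\mathcal G(t)=O(\log t)$, then $\Delta_t$ is bounded along a subsequence. For $n\le2$, the second form then gives $N=0$ when $Q$ is large. For $n\ge3$, it gives $\mathcal H^{n-2}(E_{k,T})\le C_k'/Q^2$. Let $T\to\infty$, using continuity of $\mathcal H^{n-2}$ along increasing unions, and then let $Q\to\infty$. ∎

### 4.4. Asymptotic entropy

Entropy depends on the whole posterior, so we now assume regularity everywhere.

- **G.** $\mathsf T\subset\mathbb R^n$ is a finite disjoint union of compact convex sets with nonempty interior, and the prior density $p$ is continuous and positive. Conditions N2 and N3 hold at every point, with derivatives taken within $\mathsf T$. One envelope $M_x$ serves on all of $\mathsf T$, and $\sup_{x,\theta}\mathsf E_\theta e^{aM_x}<\infty$.

Under G, we have $\mathrm{KL}(p_x^\theta\|p_x^{\theta'})\le C|\theta-\theta'|^2$ on each convex piece. Lemma 2.1, with cells of diameter $(1+\mathsf E\tau)^{-1/2}$, therefore gives
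$$I(\Theta;\mathcal F_\tau)\le\tfrac n2\log(1+\mathsf E\tau)+C\tag{4.8}$$
for every prior. So Theorem 4.2 applies in full, with $U_0$ the interior of $\mathsf T$. The functions $F_x(\theta)$ and $\kappa_x(\theta)$ are equicontinuous in $\theta$. Hence $H^*$ is continuous, and the eigenvalues of $B^*(\theta)$ are bounded away from $0$ and $\infty$.

For $\theta,\theta'$ within $\delta$ of $\theta_0$ and $u=\theta-\theta'$, Taylor's theorem gives $h^2(p_x^\theta,p_x^{\theta'})=\frac14u^TF_x(\theta_0)u+O(\delta|u|^2)$. By N3, C3 and compactness, there are placements $x_1,\dots,x_m$ with
$$\sum_jh^2(p_{x_j}^\theta,p_{x_j}^{\theta'})\ge c|\theta-\theta'|^2\quad\text{on }\mathsf T\times\mathsf T.\tag{4.9}$$

**Corollary 4.1.** *Assume G. Suppose that a myopic strategy uses each $x_j$ at least $N(t)$ times in the first $t$ trials, where $N(t)/\log t\to\infty$. Then $E$ is empty, in every dimension.*

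*Proof.* By (4.9), the complement of a neighborhood of $\theta_0$ is covered by finitely many small sets $V$, each with the following property. For some $j$, all $p_{x_j}^\theta$ with $\theta\in V$ lie in a Hellinger ball at positive distance from $p_{x_j}^{\theta_0}$. Such balls are convex, so Lemma 2.3 gives $Z_t(V)=O(e^{-cN(t)})$ almost surely. Comparison with the lower bound in Lemma 3.2 gives consistency. ∎

**Theorem 4.3.** *Assume G.*

1. *For a myopic strategy and every interior $\theta_0\notin E$, we have $H_t+\frac n2\log\Gamma_t\to H^*(\theta_0)$, $\mathsf P_{\theta_0}$-almost surely.*
2. *For any strategy and almost every $\theta_0$, we have $\liminf(H_t+\frac n2\log\Gamma_t)\ge H^*(\theta_0)$, $\mathsf P_{\theta_0}$-almost surely on the event of consistency.*

*Proof.* By Theorem A.1, almost surely $|\nabla\Lambda_t|$ and $|\nabla^2\Lambda_t|$ are at most $Ct$ on $\mathsf T$ for large $t$. Integrating over $B(\theta,1/t)\cap\mathsf T$ shows that the posterior density satisfies $p_t(\theta)\le Ct^n$.

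For part 1, put $w=\pi_t(U^c)\le t^{-1+o(1)}$. Then
$$H_t=(1-w)H_t(\Theta\mid U)+wH_t(\Theta\mid U^c)-w\log w-(1-w)\log(1-w).$$
Both conditional entropies are $O(\log(t/w))$, so $H_t-H_t(\Theta\mid U)\to0$. Apply Theorem 4.1.

For part 2, let $D_t$ be the set of points of $\mathsf T$ within $t^{-1/2}$ of its boundary. Outside $D_t$, Jensen's inequality on $B(\theta,t^{-1/2})$ improves the density bound to $p_t(\theta)\le Ct^{n/2}$. We have $\pi(D_t)=O(t^{-1/2})$. Ville's inequality under $\mathsf P$, applied block by block, gives $\pi_t(D_t)\le t^{-1/4}$ eventually. This therefore holds $\mathsf P_{\theta_0}$-almost surely for almost every $\theta_0$. Consequently, any probability density $g$ with $wg\le p_t$, where $0<w\le1$, satisfies
$$w\big(H(g)+\tfrac n2\log t\big)\ge w\log(w/C)-o(1).\tag{4.10}$$

Choose $\phi\in C_c^\infty(U)$ with $\phi^2\le p$ and $\phi(\theta_0)^2>(1-\varepsilon)p(\theta_0)$. Splitting the prior as $\phi^2+(p-\phi^2)$ gives $p_t=(1-w)f+wg$ with $f\propto\phi^2L_t$. Consistency implies $\limsup w\le\varepsilon$. In the notation of Theorem A.2, for large $t$,
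$$\mathcal J(f)=-\mathsf E_f\nabla^2\log f\preceq G_t+2\eta t\,\mathrm{Id},$$
because $\phi^2\nabla^2\log\phi^2$ is bounded and $\int\phi^2L_t\ge c\int_UL_t$. That theorem gives $H(f)\ge\frac n2\log(2\pi e)-\frac12\log\det(G_t+2\eta t\,\mathrm{Id})$.

Now use $H_t\ge(1-w)H(f)+wH(g)$, the bound (4.10), and the facts that $\Gamma_t\asymp t$ and $G_t/\Gamma_t$ approaches $\mathcal I$. Letting $\varepsilon$ and $\delta$ tend to zero proves part 2. ∎

### 4.5. Expected utility

Let $V(b)$ be the supremum of $I(\Theta;\mathcal F_\tau)$ over all strategies and stopping times with $\mathsf E\Gamma_\tau\le b$. Competitors may depend on $b$ and need not be consistent. Put $\tau_b=\min\{t:\Gamma_t\ge b\}$.

**Theorem 4.4.** *Assume G. As $b\to\infty$,*
$$V(b)=\frac n2\log\frac b{2\pi e}+H(\Theta)+\frac12\mathsf E\log\det B^*(\Theta)+o(1).$$
*Suppose that a myopic strategy has $R_t\ge1/2$ outside a nonrandom set of trials of density zero, as the exact maximizer does. Then $I(\Theta;\mathcal F_{\tau_b})=V(b)+o(1)$.*

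With unit cost, the greedy rule thus loses only $o(1)$ nats against the optimal $t$-step strategy. With a single placement, the expansion is that of Clarke and Barron [2]. The upper bound below localizes Efroimovich's inequality [3], derived from Theorem A.2 in the manner of [1].

*Proof.* Recall that $I(\Theta;\mathcal F_\tau)=H(\Theta)-\mathsf EH_\tau$.

*Upper bound.* We may take $\tau$ bounded, since $I(\Theta;\mathcal F_{\tau\wedge N})$ increases to $I(\Theta;\mathcal F_\tau)$. Fix $\varepsilon>0$ and write $p=\sum_{j=0}^m\alpha_jp^{(j)}$ as a mixture of densities, with $\alpha_0\le\varepsilon$. For $j\ge1$, take $p^{(j)}$ to be the square of a smooth function supported in an interior ball of radius at most $\varepsilon$, centered at $\theta_j$.

Let $b_j$ and $H^{(j)}$ be the expected cost and expected final entropy when the same strategy is run with prior $p^{(j)}$. Then $\sum\alpha_jb_j\le b$. Since conditioning reduces entropy, $\mathsf EH_\tau\ge\sum\alpha_jH^{(j)}$. By (4.8) and $p^{(0)}\le p/\alpha_0$,
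$$H^{(0)}\ge\log\alpha_0-C-\tfrac n2\log(1+b_0).$$

For $j\ge1$, put $A=B^*(\theta_j)$. The first-order condition for D-optimality [5] is $\operatorname{tr}(A^{-1}F_x(\theta_j))\le n\kappa_x(\theta_j)$ for all $x$. On the $j$th ball, therefore,
$$\operatorname{tr}(A^{-1}F_x(\theta))\le(1+\varepsilon')n\kappa_x(\theta),$$
where $\varepsilon'\to0$ with $\varepsilon$, uniformly in $j$ and $x$. The posterior score is the prior score plus a sum of martingale differences. So under prior $p^{(j)}$, the final posterior $f$ satisfies
$$\mathsf E\mathcal J(f)=\mathcal J(p^{(j)})+\mathsf E\sum_{s\le\tau}F_{X_s}(\Theta).$$
Also $\mathsf E\sum_{s\le\tau}\kappa_{X_s}(\Theta)=b_j$. Theorem A.2 and Jensen's inequality give
$$H^{(j)}\ge H^*(\theta_j)-\tfrac n2\log\big((1+\varepsilon')b_j+C_j\big).$$
The constants do not depend on the strategy. Sum over $j$ using concavity of the logarithm, let $b\to\infty$, and then let $\varepsilon\to0$. Uniformly over all competitors, we obtain
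$$\mathsf EH_\tau+\tfrac n2\log b\ge\mathsf EH^*(\Theta)-o(1).$$

*Attainment.* Put $\bar H_t=\mathsf EH_t$ and $v_t=\mathsf E\operatorname{tr}\operatorname{Cov}_t(\Theta)$. Both are nonincreasing. The Gaussian maximum entropy bound is
$$H_t\le\tfrac n2\log\big(2\pi e\operatorname{tr}\operatorname{Cov}_t(\Theta)/n\big).\tag{4.11}$$
By (2.1), (4.1), (4.9) and (4.11), for all $t$ outside a set of density zero,
$$\bar H_t-\bar H_{t+1}\ge cv_t\ge c'e^{2\bar H_t/n}.$$
At these times $e^{-2\bar H_t/n}$ increases by at least a fixed amount. Hence $\bar H_t\le-\frac n2\log t+C$. With (4.8), this gives $ctv_{2t}\le\bar H_t-\bar H_{2t}\le C$, so $v_t=O(1/t)$.

Since $\tau_b\ge b/\kappa_+$, we have $\mathsf E\operatorname{tr}\operatorname{Cov}_{\tau_b}(\Theta)\le C/b$. By (4.11), the positive parts of $H_{\tau_b}+\frac n2\log b$ are uniformly integrable. These variables converge $\mathsf P$-almost surely to $H^*(\Theta)$, by Theorems 4.2 and 4.3. Fatou's lemma gives
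$$\limsup_{b\to\infty}\big(\mathsf EH_{\tau_b}+\tfrac n2\log b\big)\le\mathsf EH^*(\Theta).$$
Finally, $\Gamma_{\tau_b}\le b+\kappa_+$, so the two bounds match. ∎

## 5. Examples

**Example 5.1 (Regular models).** The psychometric model of [7, Example 5.1] satisfies G with $n=1$. Its D-optimality and entropy limits therefore hold at every interior threshold. Now consider regression with standard Gaussian errors and mean $m_x(\theta)$, where $m_x$ and its first three derivatives are uniformly bounded. This is excluded in [7] because the score is unbounded. It satisfies N2 with $M_x(y)=C(1+|y|)$, so our results apply whenever the remaining conditions hold.

The next example exploits an observer who guesses at random. Random answers resemble those of an attentive observer tested exactly at threshold. The guessing hypothesis can then have posterior mass $o(1/t)$, which is too little for the greedy rule to test it.

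**Theorem 5.1.** *For every $n\ge3$ there is a model with unit cost and finitely many outcomes, satisfying C1–C3 and G with bounded $M_x$, in which the exact information maximizer has $\dim_HE=n-2$.*

*Proof.* Let $\Phi\subset[-1,1]$ be the symmetric Cantor set whose $k$th stage consists of $2^k$ intervals of length $2^{1-k}e^{-\sqrt k}$. It has Hausdorff dimension one. Put $\varphi=0$ on $\Phi$, and $\varphi(v)=((v-a)(b-v))^4$ on each gap $(a,b)$. Then $\varphi\in C^3$ and $\operatorname{dist}(\cdot,\Phi)^8\le\varphi\le1$. Hence, for small $r$,
$$\operatorname{Leb}\{\varphi\le r\}\le C\exp\big(-c\sqrt{\log(1/r)}\big).\tag{5.1}$$

Let $\mathsf T=A\cup D$, where $A=[-1,1]^n$ and $D$ is a disjoint translate with coordinates $u\in[-1,1]^n$. The prior is uniform on each cube, with $\pi(D)=\varepsilon$. An outcome consists of $n$ independent signs, the $i$th having mean $\tanh z_i$, where $z$ is as follows.

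| Placement | $\theta\in A$ | $u\in D$ |
|---|---|---|
| $x\in[-1,1]^n$ | $\theta-x$ | $g(u)=(u_1,u_2,\varphi(u_3),0,\dots,0)$ |
| $*$ | $0$ | $u+(2,\dots,2)$ |

Conditions C1–C3 and G hold. The interior points of $D$ with $g=0$ form a set of dimension $n-2$. Fix such a point $\theta_0$. By Theorem 4.2, it suffices to show that $\theta_0\in E$ for a choice of $\varepsilon$ not depending on $\theta_0$.

Under $\mathsf P_{\theta_0}$, every placement other than $*$ produces fair signs, whose law we denote by $p_\circ$. Let $\mathsf Q=\mathsf P(\cdot\mid\Theta\in A)$, and let $N_t=Z_t(A)/(1-\varepsilon)$ be its density with respect to $\mathsf P_{\theta_0}$ on $\mathcal F_t$. Put
$$\bar t=t+2,\qquad\nu_t=\frac1{\bar t\log^2\bar t},\qquad W_t=\int_D(1+t|g|^2)L_t\,du.$$

*Step 1: the mass of $D$.* Suppose that $*$ is never used, and let $Y^{(t)}$ be the sum of the first $t$ outcomes. Since $\log\cosh z\ge z^2/4$ for $|z|\le1$, we have for $t\ge1$
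$$W_t\le Ce^{2|Y^{(t)}|^2/t}\int_De^{-t|g|^2/16}\,du\le Ce^{2|Y^{(t)}|^2/t}\,t^{-1}e^{-c\sqrt{\log t}},$$
by (5.1). The law of the iterated logarithm shows that, for fair signs,
$$\sup_tW_t/\nu_t<\infty\quad\text{almost surely}.\tag{5.2}$$
The law of this supremum does not involve $\varepsilon$.

Put $A_0=[-\frac12,\frac12]^n$ and $\xi=2^{-n-2}$. Let $T$ be the first time at which one of the inequalities
$$\pi_t(A_0\mid A)\ge\xi,\qquad N_t\ge\xi,\qquad W_t\le K\nu_t\tag{5.3}$$
fails. Below, constants depend only on $n$. We claim that if $\varepsilon K$ is small enough, then for all $t<T$,
$$X_{t+1}\ne*,\qquad\chi^2(q_A\|p_\circ)\le C\nu_t,\tag{5.4}$$
where $q_A$ is the predictive law given $A$. We argue by induction, so assume that $*$ has not yet been used.

*Step 2: information within $A$.* The posterior on $A$ is a product. Each factor has a density $f\propto e^l$ with
$$ct\le-l''\le t,\qquad|l'|\le2t,\qquad|l'''|\le t.$$
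If $\theta^*$ is its mode, then $f(\theta)\le C\bar t\,e^{-ct(\theta-\theta^*)^2}$. The first inequality in (5.3) forces $|\theta^*|\le3/4$ for large $t$. Then $l'(\theta^*)=0$, and the bound improves to $f(\theta)\le C\sqrt t\,e^{-ct(\theta-\theta^*)^2}$.

Let $\mu$ be the mean of $f$, and put $v=\theta-\mu$ and $\sigma^2=\mathsf E_fv^2$. It follows that $\sigma^2\asymp1/\bar t$, $\mathsf E_fv^4\le C/\bar t^2$, and $f(\pm1)\le Ce^{-ct}$. Integration by parts gives $\mathsf E_f[(v^2-\sigma^2)l']=O(e^{-ct})$. Substituting $l'(\theta)=l'(\mu)+l''(\mu)v+O(tv^2)$, we obtain
$$|\mathsf E_fv^3|\le C/\bar t^2.$$
For bounded $t$, these estimates hold because $f$ is bounded above and below.

Consider the placement coordinate $\mu-a$, where $|a|\le2$. The predictive mean is $\bar m=\mathsf E_f\tanh(a+v)$, and the information in this coordinate is
$$i(a)=\mathsf E_f\Psi(\tanh(a+v))-\Psi(\bar m),\qquad\Psi'=\operatorname{artanh}.$$
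The moment bounds give $\bar m=\tanh a+\frac12\sigma^2\tanh''a+O(\bar t^{-2})$, and then
$$i'(a)=\mathsf E_f\big[(a+v-\operatorname{artanh}\bar m)\operatorname{sech}^2(a+v)\big]=\tfrac12\sigma^2\tanh''a+O(\bar t^{-2}).$$
Thus $i(0)-i(a)=\frac12\sigma^2\tanh^2a+O(|a|\bar t^{-2})$. From now on let $\mu$ denote the vector of means. Summing over coordinates gives
$$I_t(\mu\mid A)-I_t(x\mid A)\ge c\,\bar t^{-1}|x-\mu|^2-C\,\bar t^{-2}|x-\mu|.\tag{5.5}$$
Moreover, $I_t(\mu\mid A)\ge c/\bar t$ by (2.1), and at placement $x$ we have $\chi^2(q_A\|p_\circ)\le C(|x-\mu|^2+\bar t^{-2})$.

*Step 3: the greedy choice.* Put $w=\pi_t(D)$ and $e_t=\int|g|^2\,d\pi_t(\cdot\mid D)$. By (5.3),
$$w(1+te_t)\le C\varepsilon K\nu_t.$$
Taking $r=p_\circ$ in (1.1) gives $I_t(*)\le Cw$. For small $\varepsilon K$ this is less than $(1-w)I_t(\mu\mid A)\le I_t(\mu)$, so $X:=X_{t+1}\ne*$.

The quantity $I_t(x\mid D)$ is the same for all $x\ne*$. Let $q_D$ be the predictive law given $D$. From $I_t(X)\ge I_t(\mu)$, (1.2) and (1.1), we get
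$$(1-w)\big(I_t(\mu\mid A)-I_t(X\mid A)\big)\le w\,\mathrm{KL}(q_D\|q_A)\le Cw\big(e_t+|X-\mu|^2+\bar t^{-2}\big).$$
Combine this with (5.5). Since $\bar tw$ is small, we obtain $|X-\mu|^2\le C(\bar t^{-2}+\bar twe_t)\le C\nu_t$. This proves (5.4).

*Step 4: positive probability.* By (5.4),
$$\mathsf E_{\theta_0}N_{t\wedge T}^2\le\prod_s(1+C\nu_s)\le C_1^2,$$
where $C_1<\infty$ depends only on $n$. Hence every event $\mathcal A$ determined by the data up to time $T$ satisfies
$$\mathsf Q(\mathcal A)\le C_1\mathsf P_{\theta_0}(\mathcal A)^{1/2}.\tag{5.6}$$

We bound the three ways in which $T$ can be finite. The $\mathsf Q$-probability that $\Theta\in A_0$ and the first inequality in (5.3) fails at $T$ is at most $\xi$, by conditioning on $\mathcal F_T$. The second inequality fails at $T$ with $\mathsf Q$-probability at most $\xi$, because $N_T$ is the density. By (5.2) and (5.6), we can choose $K$ so that the same holds for the third. We then choose $\varepsilon$ so that $\varepsilon K$ is small enough.

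It follows that $\mathsf Q(T=\infty)\ge2^{-n}-3\xi>0$. By (5.6), $\mathsf P_{\theta_0}(T=\infty)>0$. On this event $\pi_t(D)\to0$, although $\theta_0\in D$. Hence $\theta_0\in E$. ∎

## 6. Discussion

The codimension two comes from comparing two scales. The myopic rule gains information of order $1/t$ per trial, so it can ignore an alternative of smaller posterior mass, as already noted in [13, 7]. A set of codimension $k$, resolved at scale $t^{-1/2}$, carries mass of order $t^{-k/2}$. These scales meet at $k=2$. Theorem 4.2 includes this critical case because the lower bound on the failure probability in its proof does not depend on $Q$.

The exceptional set does not affect expected utility, for which the myopic rule is optimal up to a vanishing additive term. To obtain a guarantee at every interior parameter when $n\ge3$, it suffices to reserve, say, $\log^2t$ of the first $t$ trials for the placements in (4.9). Corollary 4.1 and Theorem 4.4 then both apply.

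We have not obtained a rate for the $o(1)$ term in Theorem 4.4, and we have not treated noncompact parameter spaces. The counterexample uses infinitely many placements, and we leave open whether $E$ is always empty under G when $\mathsf X$ is finite.

## Appendix: Auxiliary theorems

Ville's inequality states that a nonnegative supermartingale satisfies $\mathsf P(\sup_tZ_t\ge z)\le\mathsf EZ_0/z$. It also holds conditionally from any stopping time.

**Theorem A.1.** *If martingale differences $\xi_t$ satisfy $\mathsf E(e^{a|\xi_t|}\mid\mathcal F_{t-1})\le C$ for some $a>0$, then $\sum_{s\le t}\xi_s=O(\sqrt{t\log\log t})$ almost surely.*

*Proof.* For small $|\lambda|$ and a suitable $C'$, the process $\exp(\lambda\sum_{s\le t}\xi_s-C'\lambda^2t)$ is a supermartingale. On block $t$, apply Ville's inequality with $\lambda=\pm\sqrt{\log\log t/t}$. Then use the Borel–Cantelli lemma. ∎

**Theorem A.2 (Stam [14]).** *Let $f$ be a compactly supported probability density with $\sqrt f\in H^1(\mathbb R^n)$, and put $\mathcal J(f)=4\int\nabla\sqrt f\,(\nabla\sqrt f)^T$. For every positive definite $A$,*
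$$H(f)\ge\frac n2\log(2\pi e)-\frac12\log\det A-\frac n2\log\frac{\operatorname{tr}(A^{-1}\mathcal J(f))}n.$$

The case $A=\mathrm{Id}$ is the Euclidean logarithmic Sobolev inequality. The general case follows by a linear change of variables.
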